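\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dF}{\mathrm dF_\lambda}
\newcommand{\Eb}{E_{\mathrm b}}
\newcommand{\Em}{E_{\mathrm m}}
\DeclareMathOperator{\sech}{sech}

\title{Localised buckling of an axially compressed cylindrical shell: homoclinic bifurcation and ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the von K\'arm\'an--Donnell equations for a thin cylindrical shell under axial compression have solutions which decay in both the axial and the circumferential direction. Such states have been computed for twenty years. Near the classical buckling load $\lambda=2$ we reduce the variational principle to the critical modes. The homoclinic orbit of the resulting normal form yields localised solutions and the sharp law $\frac{256}{27}(2-\lambda)^2$ for the energy barrier against buckling. Far from onset we find a localised global minimiser of the elastic energy for every prescribed end shortening, and a localised solution for almost every load in $(0,2)$.
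\end{abstract}

\section{Introduction}

\subsubsection*{Cylindrical shells}

A thin elastic cylinder compressed along its axis usually collapses well below the load predicted by linear theory (see von K\'arm\'an \& Tsien \cite{KT} and Koiter \cite{Koiter}). Much current work on this phenomenon concerns an equilibrium consisting of one dimple in an otherwise unbuckled shell, whose energy measures the disturbance needed to trigger collapse. It was computed by Hor\'ak, Lord \& Peletier \cite{HLP1,HLP2} and continued numerically by Kreilos \& Schneider \cite{KS} and Groh \& Pirrera \cite{GP} (see Virot \emph{et al.}\ \cite{Virot} for experiments and Yang \& Schneider \cite{YS} for recent work on imperfection sensitivity).

\subsubsection*{Buckling theory}

Koiter observed that a whole circle of wave vectors becomes critical at the classical load, and that these modes interact quadratically. Hunt \& Lucena Neto \cite{HN} gave a formal two-scale description of axially localised patterns. Lord, Champneys \& Hunt \cite{LCH} computed such patterns as homoclinic orbits, with the axial coordinate as time.

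The closest rigorous result is due to Hor\'ak, Lord \& Peletier \cite{HLP1}, who obtain a mountain-pass solution for almost every subcritical load on a sufficiently large \emph{bounded} rectangle. Their computations indicate that this solution is localised and has a limit as the rectangle fills the plane, but their theorem does not address localisation. To our knowledge the existence of a fully localised solution has not been proved for any load.

\subsubsection*{Localised patterns on a ferrofluid}

Groves, Lloyd \& Stylianou \cite{GLS} construct one-dimensional localised patterns on a ferrofluid. They start from a variational principle, treat an unbounded coordinate as time and identify the onset of instability with a Hamiltonian Hopf bifurcation. They then reduce the problem to the critical modes, retaining its variational structure, and find homoclinic orbits of the normal form. Near onset we likewise reduce to the critical modes and find a homoclinic orbit of a normal form. The centre-manifold theorem used in \cite{GLS} does not apply to a continuum of critical modes; our reduction is a sharp estimate for the cubic part of the energy.

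\subsubsection*{The present contribution}

Let $E$ be the elastic energy of the shell, $S$ its end shortening and $\lambda$ the load, scaled so that the classical buckling load is $2$. We prove the following results for the von K\'arm\'an--Donnell equations in the plane.
\begin{itemize}
\item[(i)] A fully localised solution exists for \emph{every} $\lambda$ slightly below $2$, and these solutions bifurcate from the unbuckled state. The energy barrier against buckling satisfies
$$V(\lambda)=\big(\tfrac{256}{27}+o(1)\big)(2-\lambda)^2,\qquad\lambda\uparrow2$$
(Theorem \ref{onset}).
\item[(ii)] A fully localised solution exists for almost every $\lambda\in(0,2)$. We also obtain axially homoclinic solutions on cylinders of large finite circumference (Theorem \ref{loads}).
\item[(iii)] For \emph{every} $s>0$ the minimum of $E$ subject to $S=s$ is attained by a fully localised solution. Its load lies in $(0,2)$, tends to $2$ as $s\to0$ and tends to $0$ as $s\to\infty$ (Theorem \ref{ground}).
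\end{itemize}

The first result rests on the reduction in Section \ref{Red}. The main difficulty in the third is to stop a minimising sequence from splitting into distant pieces; we show that any two minimisers attract each other in some relative position. We use the concentration-compactness method of Lions \cite{Lions} and the monotonicity method of Struwe and Jeanjean \cite{Jeanjean}. The local natural constraint in Section \ref{near} follows the approach to water waves of Buffoni, Groves \& Wahl\'en \cite{BGW}, and the folded test pattern in Section \ref{ae} is adapted from \cite{HLP1}.

Sections \ref{Var}--\ref{Loc} each open with the formal calculations or statements, and the proofs follow.

\section{The buckling problem}

Consider a shell of radius $R$, thickness $h$, Young's modulus $E_0$ and bending stiffness $D$, under an axial force $p$ per unit circumference. We measure the axial and circumferential coordinates $x$, $y$ in units of $\ell=(DR^2/E_0h)^{1/4}$, the inward deflection $w$ in units of $\ell^2/R$ and the Airy stress function $\phi$ in units of $D$. The von K\'arm\'an--Donnell equations (see \cite{HLP1}) become
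\begin{equation}\label{vKD}
\Delta^2w+\lambda w_{xx}-\phi_{xx}-2[w,\phi]=0,\qquad \Delta^2\phi+w_{xx}+[w,w]=0,
\end{equation}
where $\lambda=p\ell^2/D$ and
$$[u,v]=\tfrac12u_{xx}v_{yy}+\tfrac12u_{yy}v_{xx}-u_{xy}v_{xy}.$$
The circumference $\Lambda=2\pi R/\ell$ tends to infinity with $R/h$. Except in Theorem \ref{loads}(ii) we therefore pose \eqref{vKD} on $\R^2$.

\begin{definition}
A \underline{localised solution} is a nontrivial smooth solution of \eqref{vKD} on $\R^2$ such that $w,\phi\to0$ at infinity and $\nabla w,\nabla\phi\in H^j(\R^2)$ for every $j$.
\end{definition}

A Fourier mode with wave vector $k=(k_1,k_2)\neq0$ solves the linearised equations if and only if
$$r(k)^2+r(k)^{-2}=\lambda,\qquad r(k)=\frac{|k|^2}{k_1}.$$
The level sets of $r$ are circles of diameter $|r|$ through the origin, and
\begin{equation}\label{gradr}
\nabla r=\Big(1-\frac{k_2^2}{k_1^2},\frac{2k_2}{k_1}\Big),\qquad|\nabla r|=\frac{|k|^2}{k_1^2}\geq1.
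\end{equation}
There are no such modes for $\lambda<2$. At $\lambda=2$ they fill the \emph{Koiter circles} $\{r=\pm1\}$.

\section{Variational structure}\label{Var}

\subsection{Formulation as a critical-point problem}

Write $K=\Delta^{-1}\partial_x^2$, $L=\Delta+K$, $N(u,v)=\Delta^{-1}[u,v]$ and $N(w)=N(w,w)$. The symbol of $L$ is $-k_1(r-r^{-1})$. The second equation in \eqref{vKD} determines $\phi=\phi(w)$ by
$$\Delta\phi=-Kw-N(w).$$
Define
$$\Eb=\tfrac12\|\Delta w\|_2^2,\quad\Em=\tfrac12\|\Delta\phi\|_2^2,\quad E=\Eb+\Em,\quad S=\tfrac12\|w_x\|_2^2,\quad F_\lambda=E-\lambda S.$$
The first equation in \eqref{vKD} is the Euler--Lagrange equation of $F_\lambda$, since
\begin{equation}\label{dF}
\dF(w)v=\langle\Delta w,\Delta v\rangle-\lambda\langle w_x,v_x\rangle-\langle\Delta\phi,Kv+2N(w,v)\rangle,
\end{equation}
where $\langle\cdot\,,\cdot\rangle$ is the $L^2$ inner product.

The bracket has the two divergence forms
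\begin{align}
2[u,v]&=(u_xv_{yy}+v_xu_{yy})_x-(u_xv_x)_{yy}\label{div1}\\
&=(u_xv_y+u_yv_x)_{xy}-(u_xv_x)_{yy}-(u_yv_y)_{xx}.\label{div2}
\end{align}
The first shows that
\begin{equation}\label{T}
T(u,v,w):=\langle\Delta u,N(v,w)\rangle=-\frac12\int(u_xv_xw_{yy}+u_xw_xv_{yy}+v_xw_xu_{yy})
\end{equation}
is symmetric; we write $T(w)=T(w,w,w)$. Since $\langle\Delta w,\Delta\phi\rangle=2S(w)-T(w)$, completing the square gives
\begin{equation}\label{square}
F_\lambda(w)=\tfrac12\|Lw+N(w)\|_2^2+(2-\lambda)S(w)-T(w).
\end{equation}

\subsection{Function spaces and compactness}

We use the unitary Fourier transform and write $c$, $C$ for positive constants. Set $\rho(k)=|k|^2+|k_1|$. Let $\XX\subset\YY$ be the completions of $C_{\mathrm c}^\infty(\R^2,\R)$ in the norms
$$\|w\|_\XX^2=\|\Delta w\|_2^2+\|Kw\|_2^2=\|Lw\|_2^2+2\|w_x\|_2^2,\qquad\|w\|_\YY=\|\rho\hat w\|_2;$$
we identify them with weighted $L^2$ spaces of Fourier transforms. Because $k_1/\rho\in L^8$ and $|k|/\rho\in L^{8/3}$, H\"older's inequality gives
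\begin{equation}\label{emb}
\|k_1\hat w\|_{8/5}+\big\||k|\hat w\big\|_{8/7}\leq C\|w\|_\YY.
\end{equation}
An element of $\YY$ is thus a function, defined up to a constant, with $\nabla w\in L^8$, $D^2w\in L^2$ and $w_x\in H^1\subset L^4$. The integral in \eqref{T} is bounded on $\YY^3$, and
\begin{equation}\label{Tbound}
|T(u,w,w)|\leq C\|u\|_\YY\|w\|_\YY\|w_x\|_4.
\end{equation}

\begin{lemma}\label{N}$ $
\begin{itemize}
\item[(i)] $N$ extends to a bounded bilinear map $\YY\times\YY\to L^2$. Moreover $\|N(u,v)\|_2\leq C\big\||\nabla u||\nabla v|\big\|_2$.
\item[(ii)] If $u\in\YY$ and $v_n\rightharpoonup0$ in $\YY$, then $N(u,v_n)\to0$ and $N(v_n)\rightharpoonup0$ in $L^2$.
\item[(iii)] If $\{w_n\}$ is bounded in $\XX$ and $\|Lw_n\|_2\to0$, then $\|N(w_n)\|_2\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $m=k+l$ we have
\begin{equation}\label{conv}
\widehat{[u,v]}(m)=\frac1{4\pi}\int(k\times l)^2\hat u(k)\hat v(l)\dd k.
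\end{equation}
Fix $\eta\in(0,\frac12]$. If $|m|\geq\eta|k|$, then $|k\times l|=|k\times m|\leq|m|^2/\eta$. Otherwise $\frac12|k|\leq|l|\leq2|k|$, and we use $|k\times m|\leq|k_1||m|+|k||m_1|$. Hence
\begin{equation}\label{symbol}
\frac{(k\times l)^2}{|m|^2}\leq\frac4\eta\big(|k_1||l|+|k||l_1|\big)+4\cdot\mathbf1_{\{|m|<\eta|k|\}}\frac{m_1^2}{|m|^2}|k||l|.
\end{equation}
The first term is controlled by \eqref{emb} and Young's inequality $L^{8/5}*L^{8/7}\subset L^2$.

In the second term we split $k$ into dyadic ranges $\theta\leq|k|<2\theta$, so that $k$ and $l$ lie in the annulus $\mathcal A_\theta$ with radii $\theta/2$ and $4\theta$. Let $a_\theta(k_1)$ be the $L^2(\mathrm dk_2)$ norm of $|k|\hat u\mathbf1_{\mathcal A_\theta}$ and let $\alpha_\theta=\|\rho\hat u\|_{L^2(\mathcal A_\theta)}$. Define $b_\theta$, $\beta_\theta$ from $v$ in the same way. From $\|(\theta^2+|k_1|)a_\theta\|_2\leq C\theta\alpha_\theta$ we obtain
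$$\|a_\theta\|_1+\big\||k_1|^{1/2}a_\theta\big\|_2+\theta\|a_\theta\|_2\leq C\alpha_\theta.$$
Since $\int m_1^4|m|^{-4}\dd m_2=\frac\pi2|m_1|$ and $|m_1|^{1/2}\leq|k_1|^{1/2}+|l_1|^{1/2}$, this range contributes at most
\begin{equation}\label{dyadic}
C\big\||m_1|^{1/2}(a_\theta*b_\theta)\big\|_{L^2(\R)}\leq C\alpha_\theta\beta_\theta
\end{equation}
to $\|N(u,v)\|_2$. Summing over $\theta$ proves boundedness. The second estimate follows from \eqref{div2}.

(ii) By density we may take $u\in C_{\mathrm c}^\infty$. Rellich's theorem gives $\nabla v_n\to0$ in $L^4_{\mathrm{loc}}$. Hence $N(u,v_n)\to0$ by (i), and $\langle\Delta u,N(v_n)\rangle\to0$ by \eqref{T}. The functions $\Delta u$ are dense in $L^2$.

(iii) The part of $w_n$ with spectrum outside $\Sigma=\{||r|-1|\leq\eta^{16}\}$ tends to zero in $\XX$, so by (i) we may discard it. As $\Sigma$ has area $O(\eta^{16})$, we then have $\|k_1\hat w_n\|_{8/5}\leq C\eta^2$. The first term in \eqref{symbol} thus contributes $O(\eta)$.

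In the second term $|k_1|,|l_1|\leq C\theta^2$ and $\big||k_1|-|l_1|\big|\leq C\eta\theta^2$, so that either $|m_1|\leq C\eta\theta^2$ or $|k_1-\frac12m_1|\leq C\eta\theta^2$. The convolution in \eqref{dyadic} may therefore be restricted to a set $I(m_1)$ with $|m_1||I(m_1)|\leq C\eta\theta^4$. By the Cauchy--Schwarz inequality the bound \eqref{dyadic} improves to $C\eta^{1/2}\theta^2\|a_\theta\|_2^2\leq C\eta^{1/2}\alpha_\theta^2$. Hence $\limsup\|N(w_n)\|_2\leq C\eta^{1/2}$, and $\eta$ is arbitrary.
\end{proof}

It follows that $E$ and $S$ are continuous polynomials on $\XX$, that \eqref{dF}--\eqref{square} extend by density, and that
\begin{equation}\label{coercive}
\|w\|_\XX\leq C\big(E(w)^{1/2}+E(w)+S(w)\big).
\end{equation}
Furthermore
\begin{equation}\label{phisum}
\Delta\phi(u+v)=\Delta\phi(u)+\Delta\phi(v)-2N(u,v).
\end{equation}
If $v_n\rightharpoonup0$ in $\XX$, Lemma \ref{N}(ii) therefore shows that $\dF(u+v_n)\rightharpoonup\dF(u)$ and
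\begin{equation}\label{split}
E(u+v_n)=E(u)+E(v_n)+o(1),\qquad S(u+v_n)=S(u)+S(v_n)+o(1).
\end{equation}

\begin{lemma}\label{crit}
Let $w\in\XX\setminus\{0\}$ be a critical point of $F_\lambda$ for some $\lambda\in\R$.
\begin{itemize}
\item[(i)] The function $\phi=\phi(w)$ belongs to $\YY$, and $U=(\hat w,\hat\phi)^{\mathrm T}$ satisfies
$$MU=G,\qquad M(k)=\begin{pmatrix}|k|^4-\lambda k_1^2&k_1^2\\k_1^2&-|k|^4\end{pmatrix}.$$
Here $G$ is continuous, $|G|\leq C\min(1,\rho)$ and, with $P=\langle w_x,\phi_x\rangle$,
\begin{equation}\label{G}
G(k)=\frac{k_2^2}{2\pi}\begin{pmatrix}P\\S(w)\end{pmatrix}+o(\rho),\qquad k\to0.
\end{equation}
\item[(ii)] If $0<\lambda<2$, then $|M^{-1}|\leq C\rho^{-2}$, $|U|\leq C/\rho$ and $(w,\phi)$ is a localised solution.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Equation \eqref{dF} gives $|\langle\Delta\phi,Kv\rangle|\leq C\|v\|_\YY$, so that $k_1^2\hat\phi/\rho\in L^2$. Since $\rho\leq2|k|^2+2k_1^2/\rho$, we find that $\phi\in\YY$. The equations are now $MU=G$, where $G$ is the Fourier transform of $(2[w,\phi],[w,w])^{\mathrm T}\in L^1$. For $u,v\in\YY$ the two expressions in parentheses in \eqref{div1} are integrable, and the first has integral zero (by density). This proves $|G|\leq C\rho$ and \eqref{G}.

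(ii) We have $|\det M|=|k|^8-\lambda k_1^2|k|^4+k_1^4\geq c\rho^4$, which gives both bounds. The functions $1/\rho$ and $|k|^2/\rho^2$ are locally integrable and $\rho U\in L^2$, so $U\in L^1$ and $|k|U\in L^2$. Thus $w$ and $\phi$ have representatives which vanish at infinity, and their gradients lie in $H^1$. At infinity $|U|\leq C|k|^{-4}$, whence $D^2w,D^2\phi\in L^4$. It follows that $G\in L^2$ and $D^2w,D^2\phi\in H^2$. Since $H^j$ is an algebra for $j\geq2$, iteration completes the proof.
\end{proof}

\begin{lemma}\label{PS}
Suppose that $\{w_n\}$ is bounded in $\XX$, $\dF(w_n)\to0$ and $F_\lambda(w_n)\to f>0$. Then a subsequence of translates of $w_n$ converges weakly to a nonzero critical point of $F_\lambda$.
\end{lemma}

\begin{proof}
Write $\phi_n=\phi(w_n)$. By \eqref{dF},
$$\langle\Delta\phi_n,N(w_n)\rangle=2F_\lambda(w_n)-\dF(w_n)w_n\to2f.$$
Let $\Pi$ be the Fourier projection onto $\{|k|^2<\eta|k_1|\}$, where $0<\eta<1$, and define $v_n$ by $Kv_n=\Pi\Delta\phi_n$. Then $\|v_n\|_\XX\leq2\|\Pi\Delta\phi_n\|_2$ and $\|v_n\|_\YY\leq2\eta\|\Pi\Delta\phi_n\|_2$. Testing \eqref{dF} with $v_n$ gives $\|\Pi\Delta\phi_n\|_2\leq C\eta+o(1)$. On the other hand $\|(1-\Pi)\phi_n\|_\YY\leq C/\eta$, so that \eqref{Tbound} yields
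$$2f\leq C\eta+C\eta^{-1}\liminf\|\partial_xw_n\|_4.$$
Taking $\eta$ small, we see that $\partial_xw_n\not\to0$ in $L^4$. By the lemma of Lions \cite{Lions}, a bounded sequence in $H^1$ with this property has a subsequence of translates with a nonzero weak limit. The corresponding weak limit of $w_n$ is a critical point by the weak continuity of $\dF$.
\end{proof}

\section{Reduction to the critical modes}\label{Red}

\subsection{The normal form and its homoclinic orbit}\label{NF}

Set $\lambda=2-\eps^2$. Two Hamiltonian Hopf bifurcations at $\eps=0$ are relevant. With $x$ as time, the eigenvalues of the axisymmetric problem collide at $\pm\mathrm i$. With $y$ as time, the eigenvalues for axial wavenumber $\frac12$ collide at $\pm\frac{\mathrm i}2$. These modes are resonant, since $(\frac12,\frac12)+(\frac12,-\frac12)=(1,0)$. We therefore substitute
\begin{equation}\label{ansatz}
w=\eps^2\big(A(X,Y)\cos x+B(X,Y)\cos\tfrac x2\cos\tfrac y2\big),\qquad(X,Y)=\eps(x,y),
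\end{equation}
into \eqref{square}. As $\eps\to0$ one finds that $\eps^{-4}F_\lambda(w)\to\frac12\tilde Q-\tilde T$ and $\eps^{-2}S(w)\to\tilde S$, where
\begin{gather*}
\tilde Q=\int\big(\tfrac12(A^2+4A_X^2)+\tfrac1{16}(B^2+16B_Y^2)\big),\\
\tilde T=\frac3{64}\int AB^2,\qquad\tilde S=\int\big(\tfrac14A^2+\tfrac1{32}B^2\big).
\end{gather*}

No $X$-derivative of $B$ appears, so it is favourable for $B^2$ to concentrate on a line $X=\mathrm{const}$. Take
\begin{equation}\label{profile}
A=a(Y)\mathrm e^{-|X|/2},\qquad B=b(Y)\chi(X),
\end{equation}
and let $\chi^2$ tend to the Dirac mass at the origin. The reduced action becomes
$$\int\big(\tfrac12b_Y^2+\tfrac1{32}b^2+a^2-\tfrac3{64}ab^2\big)\dd Y.$$
Its critical points satisfy $a=\frac3{128}b^2$ and the Hamiltonian equation
$$b_{YY}=\tfrac1{16}b-\tfrac9{4096}b^3.$$
This is the real form of the subcritical Hamiltonian Hopf normal form which appears in \cite{GLS}. It has the homoclinic orbit
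$$b=\tfrac{16\sqrt2}3\sech\tfrac Y4,\qquad a=\tfrac43\sech^2\tfrac Y4,$$
for which
\begin{equation}\label{values}
\tilde Q=\tfrac{512}9,\qquad\tilde T=\tilde S=\tfrac{512}{27},\qquad\tfrac12\tilde Q-\tilde T=\tfrac{256}{27},\qquad\tilde T\tilde Q^{-3/2}=\kappa:=\tfrac1{16\sqrt2}.
\end{equation}

The reduction theorem states that no other combination of modes does better than this orbit. We equip $\XX$ with the equivalent norm
$$\|w\|_{(\eps)}^2=\|w_x\|_2^2+\eps^{-2}\|Lw\|_2^2=\int Wk_1^2|\hat w|^2\dd k,\qquad W=1+\frac{(r-r^{-1})^2}{\eps^2},$$
so that the quadratic part of $F_\lambda$ is $\frac12\eps^2\|w\|_{(\eps)}^2$.

\begin{theorem}\label{reduction}
As $\eps\to0$,
$$\sup\{T(w):\|w\|_{(\eps)}=1\}=(\kappa+o(1))\eps.$$
\end{theorem}

\subsection{Proof of Theorem \ref{reduction}}\label{redproof}

\emph{Lower bound.} Let $A$, $B$ be real, with $\hat A,\hat B\in C_{\mathrm c}^\infty$, and define $w$ by \eqref{ansatz}. By \eqref{gradr}, the weight $W$ converges to $1+4\xi_1^2$ at $k=(\pm1,0)+\eps\xi$ and to $1+16\xi_2^2$ at $k=(\pm\frac12,\pm\frac12)+\eps\xi$. Hence $\eps^{-2}\|w\|_{(\eps)}^2\to\tilde Q$. The nonresonant terms in $T(w)=-\frac32\int w_x^2w_{yy}$ integrate to zero for small $\eps$, and the others give $\eps^{-4}T(w)\to\tilde T$. Lemma \ref{N}(i) gives $\|N(w)\|_2=O(\eps^3)$. This justifies the limits in Section \ref{NF}. Such pairs $(A,B)$ are dense in $H^1\times H^1$, so by approximating \eqref{profile} we come arbitrarily close to the values \eqref{values}.

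\medskip
\emph{Upper bound.} Let $\|w\|_{(\eps)}=1$; all estimates below are uniform in $w$. Put
$$\delta=\eps^{0.72},\qquad\mu=\eps^{0.35},\qquad\gamma=\eps^{0.6},$$
so that $\eps^{3/4}\ll\delta\ll\mu^2$, $\mu^3\ll\eps$ and $\delta\ll\gamma\ll\eps^{1/2}$. We repeatedly use $\int_{1/2}^2W^{-1}\dd r\leq C\eps$.

\medskip
\emph{Step 1: removal of the noncritical modes.} Write $w=w^\flat+w^\sharp$, where $w^\flat$ is the part with spectrum in $\{||r|-1|\leq\delta\}$. Since $\rho=|k_1|(1+|r|)$, we have $\|w^\sharp\|_\YY\leq C\eps/\delta$. Similarly the part of $w$ with spectrum outside $\{\frac12\leq|r|\leq2\}$ is $O(\eps)$ in $\YY$.

The Stein--Tomas theorem \cite[Chapter IX]{Stein} states that $\|(g\,\mathrm d\sigma)^\vee\|_6\leq C\|g\|_{L^2(\mathrm d\sigma)}$ for arclength $\mathrm d\sigma$ on a circle; by scaling, $C$ is uniform for radii in $[\frac14,1]$. Let $f$ be supported in $\{\frac12\leq|r|\leq2\}$ with $\int W|f|^2\leq C$. The coarea formula and $|\nabla r|\geq1$ give
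$$\|\check f\|_6\leq C\int\bigg(\int_{\{r=t\}}\frac{|f|^2}{|\nabla r|}\dd\sigma\bigg)^{1/2}\dd t\leq C\eps^{1/2},$$
and interpolation with $L^2$ gives $\|\check f\|_4\leq C\eps^{3/8}$. Thus $w_x$, $w_x^\flat$ and $w_{yy}^\flat$ are $O(\eps^{3/8})$ in $L^4$, and
$$T(w)-T(w^\flat)=-\frac32\int\big(w_x^2w_{yy}^\sharp+(w_x+w_x^\flat)w_x^\sharp w_{yy}^\flat\big)=O(\eps^{7/4}/\delta)=o(\eps).$$

\emph{Step 2: the resonant triads.} For $m=k+l$ one has the identity
\begin{equation}\label{res}
(k\times l)^2=k_1l_1m_1\big(r(k)+r(l)-r(m)\big).
\end{equation}
Let $g=k_1|\widehat{w^\flat}|\mathbf1_{\{k_1>0\}}$, so that $\|g\|_W^2:=\int Wg^2\leq\frac12$. The first components of three vectors with sum zero have six possible sign patterns. By symmetry, \eqref{conv} and \eqref{res} therefore give
\begin{equation}\label{triads}
|T(w^\flat)|\leq\frac{3(1+3\delta)}{2\pi}\iint g(k)g(l)g(m)\dd k\dd l.
\end{equation}
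On the support of the integrand $|k|\leq1+\delta$ and $|k|^2=k_1(1+O(\delta))$, and likewise for $l$ and $m$. Using $m_1=k_1+l_1$ and \eqref{res}, we obtain
\begin{equation}\label{geometry}
k\cdot l=O(\delta),\qquad|k\times l|=|k||l||m|(1+O(\delta)).
\end{equation}

\emph{Step 3: triads containing a long wave.} Consider first the region $|l|\leq\mu$. There $|\nabla r(l)|^{-1}\leq C\mu^2$ and the level curves of $r$ have length $O(\mu)$. The Cauchy--Schwarz inequality and the coarea formula give $\int_{|l|\leq\mu}g\leq C(\eps\mu^3)^{1/2}$. This region thus contributes $o(\eps)$ to \eqref{triads}, as does the region $|k|\leq\mu$.

If $|k|,|l|\geq\mu$, then \eqref{geometry} shows that the angle between $k$ and $l$ tends to $\frac\pi2$, and hence that $|m|\to1$. Fix $\theta\in(0,\frac14)$ and suppose also that $|l|\leq\theta$. Then $|k|\geq\frac12$, $|l\times m|\geq c|l|$ and $l\cdot m=|l|^2+O(\delta)\geq\frac12|l|^2$. For fixed $k$ with $k_2\neq0$, the map $l\mapsto(r(l),r(k+l))$ is at most two-to-one, because two distinct circles meet at most twice. By \eqref{gradr} its Jacobian has modulus
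$$\frac{2|l\times m||l\cdot m|}{l_1^2m_1^2}\geq\frac c{|l|}\geq\frac c\theta.$$
Hence $\int W(l)^{-1}W(k+l)^{-1}\dd l\leq C\theta\eps^2$ over this region. By the Cauchy--Schwarz inequality its contribution to \eqref{triads} is at most $C\theta^{1/2}\eps\|g\|_2\|g\|_W^2$, with $C$ independent of $\theta$. The same holds with $k$ and $l$ exchanged.

\medskip
\emph{Step 4: the remaining triads.} Now $|k|,|l|\geq\theta$, and constants in this step may depend on $\theta$. From \eqref{geometry} we find that $|m|=1+O(\delta)$, and hence $m_1=1+O(\delta)$. Therefore
$$k_2^2=k_1l_1+O(\delta)\geq c^2,\qquad k_2m_2=|k|^2+k\cdot l-k_1m_1=O(\delta).$$
It follows that $m=e_1+O(\delta)$, where $e_1=(1,0)$, and that $k_2$, $l_2$ have opposite signs. Let $g_0$ and $g_\pm$ be the restrictions of $g$ to the disjoint sets $\{|k-e_1|\leq C\delta\}$ and $\{\pm k_2\geq c\}$. The remaining part of the right-hand side of \eqref{triads} is at most $6(1+3\delta)\mathcal T(g_+,g_-)$, where
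$$\mathcal T(g_+,g_-)=\frac1{2\pi}\iint g_+(k)g_-(l)g_0(k+l)\dd k\dd l.$$

Let $\alpha(k)$ be the polar angle of $k$ about $\frac12e_1$. For each $\alpha$ restrict $g_+$ to $\{|\alpha(k)-\alpha|\leq\gamma\}$ and $g_-$ to $\{|\alpha(e_1-l)-\alpha|\leq\gamma+C'\delta\}$, and call the results $g_\pm^\alpha$. For a suitable constant $C'$,
\begin{equation}\label{average}
\mathcal T(g_+,g_-)=\frac1{2\gamma}\int\mathcal T(g_+^\alpha,g_-^\alpha)\dd\alpha,\qquad\frac1{2\gamma}\int\|g_\pm^\alpha\|_W^2\dd\alpha=(1+o(1))\|g_\pm\|_W^2.
\end{equation}

Fix $\alpha$ with $g_+^\alpha\neq0$. Put $n=(\cos\alpha,\sin\alpha)$ and $k^\pm=\frac12(e_1\pm n)$, so that $n_2=2(k_1^+k_1^-)^{1/2}\geq c$. Define
$$\hat A(\xi)=g_0(e_1+\xi),\qquad\hat B_\pm(\xi)=g_\pm^\alpha(k^\pm+\xi),\qquad d_0=\frac2\eps,\qquad d_\pm=\frac2{\eps k_1^\pm}.$$
We have $\nabla r(e_1)=e_1$ and $\nabla r(k^\pm)=\pm n/k_1^\pm$. On the three supports the error in linearising $r$ is $O(\gamma^2)=o(\eps)$. Thus, uniformly in $\alpha$,
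\begin{align*}
Q_0&:=\int\big(|A|^2+d_0^2|A_x|^2\big)=(1+o(1))\|g_0\|_W^2,\\
Q_\pm&:=\int\big(|B_\pm|^2+d_\pm^2|n\cdot\nabla B_\pm|^2\big)=(1+o(1))\|g_\pm^\alpha\|_W^2.
\end{align*}

We now use the sharp one-dimensional inequalities (Sz.-Nagy \cite{Nagy})
$$\|f\|_\infty^2\leq\frac1{2d}\int(|f|^2+d^2|f'|^2),\qquad\|f\|_4^4\leq\frac3{16d}\Big(\int(|f|^2+d^2|f'|^2)\Big)^2,$$
whose extremals are the exponential and the homoclinic orbit of Section \ref{NF}. Write $(x,y)=pe_1+qn$, with area element $n_2\dd p\dd q$. The first inequality, applied in $p$, gives $\sup_p\int|A|^2\dd q\leq Q_0/(2d_0n_2)$. We apply H\"older's inequality and the second inequality in $q$, and then the Cauchy--Schwarz inequality in $p$:
$$\mathcal T(g_+^\alpha,g_-^\alpha)=\int\bar AB_+B_-\leq\bigg(\frac{3Q_0Q_+Q_-}{32d_0n_2(d_+d_-)^{1/2}}\bigg)^{1/2}=\frac{\sqrt3}{16}\eps(Q_0Q_+Q_-)^{1/2}.$$
The constant does not depend on $\alpha$, because $n_2(d_+d_-)^{1/2}=4/\eps$.

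\medskip
\emph{Step 5: conclusion.} The squared norms of $g_0$, $g_+$, $g_-$ sum to at most $\frac12$, so the product of their norms is at most $6^{-3/2}$. Combining \eqref{average} with the previous steps, we find that
$$\limsup_{\eps\to0}\ \eps^{-1}\!\!\sup_{\|w\|_{(\eps)}=1}\!T(w)\leq6\cdot\frac{\sqrt3}{16}\cdot6^{-3/2}+C\theta^{1/2}=\kappa+C\theta^{1/2}.$$
Letting $\theta\to0$ completes the proof.\qed

\section{Localised buckling}\label{Loc}

\subsection{Existence theorems}

The \emph{energy barrier} $V(\lambda)$ is the infimum of $\max F_\lambda$ over continuous paths in $\XX$ from $0$ to $\{F_\lambda<0\}$. The least energy with given shortening is
$$e(s)=\inf\{E(w):w\in\XX,\ S(w)=s\}.$$

\begin{theorem}\label{onset}
For every $\lambda<2$ sufficiently close to $2$ there is a localised solution with $\|w\|_\XX=O((2-\lambda)^{1/2})$. Both $F_\lambda(w)$ and $V(\lambda)$ equal $(\frac{256}{27}+o(1))(2-\lambda)^2$ as $\lambda\uparrow2$.
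\end{theorem}

\begin{theorem}\label{loads}$ $
\begin{itemize}
\item[(i)] A localised solution exists for almost every $\lambda\in(0,2)$.
\item[(ii)] Let $\lambda_0\in(0,2)$ and let $\Lambda$ be sufficiently large. For almost every $\lambda\in(\lambda_0,2)$, equations \eqref{vKD} have a smooth non-axisymmetric solution on $\R\times(\R/\Lambda\mathbb Z)$ with $w,D^2\phi\to0$ as $x\to\pm\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{ground}
Let $s>0$. Every sequence with $S(w_n)\to s$ and $E(w_n)\to e(s)$ has a subsequence of translates which converges in $\XX$ to a minimiser. Every minimiser is a localised solution for some load $\lambda\in(0,2)$. These loads tend to $0$ as $s\to\infty$, while
$$e(s)=2s-\tfrac{27}{1024}s^2+o(s^2),\qquad\lambda=2-\tfrac{27}{512}s+o(s),\qquad s\to0.$$
\end{theorem}

\subsection{Loads near the classical value}\label{near}

\begin{proof}[Proof of Theorem \ref{onset}]
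Let $\lambda=2-\eps^2$ and $\|v\|_{(\eps)}=1$. By \eqref{square},
\begin{equation}\label{ray}
\eps^{-4}F_\lambda(\eps tv)=\tfrac12t^2-c_3(v)t^3+c_4(v)t^4,
\end{equation}
where $c_3=\eps^{-1}(T(v)-\langle Lv,N(v)\rangle)$ and $c_4=\frac12\|N(v)\|_2^2$. Since $\|v\|_\XX^2\leq2$ and $\|Lv\|_2\leq\eps$, Lemma \ref{N}(iii) and Theorem \ref{reduction} show that $\sup c_4\to0$ and $\kappa_\eps:=\sup c_3\to\kappa$.

The polynomial \eqref{ray} is nonnegative on $[0,1/(3\kappa_\eps)]$ and is at least $1/(54\kappa_\eps^2)$ at the right endpoint. If $c_3(v)=\kappa+o(1)$, it is negative at $t=1/\kappa$, and its maximum on $[0,1/\kappa]$ is $1/(54\kappa^2)+o(1)$. Since $1/(54\kappa^2)=\frac{256}{27}$, this proves the formula for $V$.

On the closed subset $\{c_3\geq\frac12\kappa\}$ of the unit sphere, \eqref{ray} has a nondegenerate first local maximum at $t(v)=1/(3c_3)+o(1)$, with value $\Psi(v)=1/(54c_3^2)+o(1)$. Both are smooth functions of $v$. For fixed small $\eps$, minimising sequences for $\Psi$ stay away from $\{c_3=\frac12\kappa\}$. Ekeland's principle therefore gives a minimising sequence $\{v_n\}$ along which the tangential derivative of $\Psi$ tends to zero.

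Put $w_n=\eps t(v_n)v_n$. The radial derivative of $F_\lambda$ at $w_n$ vanishes, and its tangential derivative is $\eps^3t(v_n)^{-1}\mathrm d\Psi(v_n)$. Lemmata \ref{PS} and \ref{crit} thus yield a localised solution $w=\eps tv$ with $\|v\|_{(\eps)}=1$ and
$$0<t\leq\limsup t(v_n)=\frac1{3\kappa}+o(1).$$
Criticality gives $3c_3(v)t=1+4c_4(v)t^2\geq1$. This forces $t=1/(3\kappa)+o(1)$ and $c_3(v)=\kappa+o(1)$, and the remaining assertions follow from \eqref{ray}.
\end{proof}

\subsection{Almost every load}\label{ae}

\begin{lemma}\label{Yoshimura}
The infimum of $E/S$ over $C_{\mathrm c}^\infty(\R^2)\setminus\{0\}$ is zero.
\end{lemma}

\begin{proof}
The scaling $w\mapsto t^2w(\cdot/t)$ multiplies $\Eb$, $S$ and $\Em$ by $t^2$, $t^4$ and $t^6$ respectively. It therefore suffices to make $\Eb\Em/S^2$ small.

As in \cite{HLP1} we start from the Yoshimura fold pattern. Let $\Gamma=\{(i,j)\in\mathbb Z^2:i+j\text{ even}\}$. Tile the plane by the triangles with vertices $(i,j-1)$, $(i,j+1)$ and $(i\pm1,j)$, where $i+j$ is odd. Let $\zeta$ be the piecewise affine interpolant of $\frac12y^2$; then $|\zeta_x|=\frac12$ and $\zeta-\frac12y^2$ is $\Gamma$-periodic. Let $\zeta_\delta$ be the mollification of $\zeta$ at scale $\delta$ and put $u=\zeta_\delta-\frac12y^2$. The mean of $u_x^2$ tends to $\frac14$ as $\delta\to0$, and the mean of $(\Delta u)^2$ is $O(\delta^{-1})$.

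The function $u_{xx}+[u,u]=\det D^2\zeta_\delta$ is $O(\delta^{-2})$. It vanishes outside discs of radius $C\delta$ about the points of $\Gamma$, since $D^2\zeta_\delta$ has rank at most one there. It has mean zero by \eqref{div1}, and there is one disc in each cell, so its integral over each disc is zero. Its Fourier coefficients are thus $O(\min(\delta|m|,1))$, and the mean membrane energy of $u$ is at most
$$C\sum_{m\neq0}|m|^{-4}\min(\delta^2|m|^2,1)=O(\delta^2|\log\delta|).$$
For the mean values we therefore have $\Eb\Em/S^2=O(\delta|\log\delta|)$.

It remains to localise $u$ for fixed $\delta$. Add a constant to $u$ so that $\frac12u_y^2-u$ has mean zero. By \eqref{div2}, with $e_2=(0,1)$,
$$\Delta\phi(w)=\mathcal R\big(Z(w)\big),\qquad Z(w)=\tfrac12\nabla w\otimes\nabla w-w\,e_2\otimes e_2,$$
where $\mathcal R$ is the bounded Fourier multiplier $\hat Z\mapsto k^\perp\cdot\hat Zk^\perp/|k|^2$. Let $\Omega_j=[-j,j]\times[-j^2,j^2]$, and cut off $u$ smoothly in a layer of unit width around $\Omega_j$ to obtain $w_j$. Then $Z(w_j)=\mathbf1_{\Omega_j}Z(u)+o(|\Omega_j|^{1/2})$ in $L^2$.

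Expand $Z(u)$ in its absolutely convergent Fourier series. The probability measures $|\Omega_j|^{-1}|\hat{\mathbf1}_{\Omega_j}|^2\dd k$ concentrate at the origin, within any given cone about the $k_1$-axis. Hence $\mathcal R$ acts on each nonzero mode by its periodic symbol, up to an error $o(|\Omega_j|^{1/2})$. The zero mode contributes $o(|\Omega_j|^{1/2})$, because its $(2,2)$ entry vanishes. After division by $|\Omega_j|$, the quantities $\Eb(w_j)$, $\Em(w_j)$ and $S(w_j)$ therefore converge to the corresponding means for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loads}]
We use the following result of Jeanjean \cite[Theorem 1.1]{Jeanjean}. Let $I_\tau=\mathsf A-\tau\mathsf B$ be $C^1$ functionals on a Banach space, where $\mathsf B\geq0$, $\mathsf A(u)\to\infty$ as $\|u\|\to\infty$, and $\tau$ ranges over an interval of positive numbers. Suppose that for each $\tau$ the mountain-pass level between two fixed points exceeds the values of $I_\tau$ at those points. Then for almost every $\tau$ there is a bounded Palais--Smale sequence at that level.

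(i) Given $\lambda_0\in(0,2)$, Lemma \ref{Yoshimura} provides $w_0\in C_{\mathrm c}^\infty$ with $F_\lambda(w_0)<0$ for $\lambda\geq\lambda_0$. The quadratic part of $F_\lambda$ is at least $\frac14(2-\lambda)\|w\|_\XX^2$, so the mountain-pass level between $0$ and $w_0$ is positive for $\lambda\in(\lambda_0,2)$. By \eqref{coercive} we may take $\mathsf A=E+S$, $\mathsf B=S$ and $\tau=\lambda+1$. Lemmata \ref{PS} and \ref{crit} give a localised solution for almost every $\lambda\in(\lambda_0,2)$, and $\lambda_0$ is arbitrary.

(ii) On the cylinder $k_2\in(2\pi/\Lambda)\mathbb Z$, so that $\XX=H^2$. The estimate $\|N(u,v)\|_2\leq C\big\||\nabla u||\nabla v|\big\|_2$ gives smoothness of $F_\lambda$ and weak continuity of $\dF$ as before. Since $\|\nabla w\|_{H^1}^2\leq C_\Lambda(\Eb+S)$, it also gives \eqref{coercive}. For large $\Lambda$ we may regard $w_0$ as a function on the cylinder. This leaves $\Eb$ and $S$ unchanged and replaces $\Em$ by a Riemann sum in $k_2$ which converges to it. Hence $F_{\lambda_0}(w_0)<0$ for large $\Lambda$.

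Jeanjean's theorem gives, for almost every $\lambda\in(\lambda_0,2)$, a bounded Palais--Smale sequence at a level $f>0$. Since $\langle\Delta\phi_n,N(w_n)\rangle\to2f$, we have $\nabla w_n\not\to0$ in $L^4$. A subsequence of translates thus converges weakly to a nonzero critical point. The high-frequency argument in Lemma \ref{crit}(ii) shows that $w,D^2\phi\in H^j$ for all $j$. Finally, $F_\lambda$ is a positive definite quadratic form on axisymmetric functions, so $w$ is not axisymmetric.
\end{proof}

\subsection{Every end shortening}

By \eqref{coercive} and the scaling $w\mapsto tw$, the function $e$ is continuous on $[0,\infty)$, with $e(0)=0$. Applying \eqref{split} to distant translates gives
\begin{equation}\label{subadd}
e(s_1+s_2)\leq e(s_1)+e(s_2).
\end{equation}
The test functions in Section \ref{redproof} satisfy
$$S=(\tilde S+o(1))\eps^2,\qquad E-2S=\big(\tfrac12\tilde Q-\tilde T-\tilde S+o(1)\big)\eps^4,$$
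and $S$ takes all small positive values as $\eps$ varies. From \eqref{values} we obtain
\begin{equation}\label{upper}
e(s)\leq2s-\tfrac{27}{1024}s^2+o(s^2),\qquad s\to0.
\end{equation}
Together with \eqref{subadd}, this shows that $e(s)<2s$ for every $s>0$.

\begin{lemma}\label{multiplier}
A minimiser for $e(s)$, $s>0$, is a critical point of $F_\lambda$ for some $\lambda\in(0,2)$. Moreover $P=e(s)>0$ and $\lambda\leq3e(s)/(2s)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\R$ be the Lagrange multiplier. The dilation $w(\cdot/t)$ preserves $S$ and has energy $t^{-2}\Eb+\frac12\|tKw+t^{-1}N(w)\|_2^2$. Differentiating at $t=1$ and using $\langle\Delta\phi,Kw\rangle=-P$, we find that $P=\Eb+\Em>0$. The equation $\dF(w)w=0$ now reads
$$2\lambda s=2\Eb+4\Em-P=\Eb+3\Em,$$
so that $0<\lambda\leq3e(s)/(2s)$.

Suppose that $\lambda\geq2$, and choose $\tau>0$ with $\tau+\tau^{-1}=\lambda$. Lemma \ref{crit}(i) gives
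$$(k_1^2-\tau|k|^4)(\hat\phi-\tau^{-1}\hat w)=(1,\tau)\,G.$$
The second factor on the left is locally square integrable away from the origin, and $G$ is continuous. Hence $(1,\tau)G$ vanishes on the circle $k_1=\tau^{1/2}|k|^2$. Letting $k\to0$ along this circle in \eqref{G}, we obtain $P+\tau s=0$, which is impossible.
\end{proof}

The next lemma obtains binding from a long-range force, an idea familiar from molecular problems (Lieb \& Thirring \cite{LT}). We detect the force through a discontinuity of a Fourier transform at the origin, much as de Bouard \& Saut \cite{dBS} detect the slow decay of Kadomtsev--Petviashvili waves.

\begin{lemma}\label{binding}
If $s_1,s_2>0$ and $e(s_1)$, $e(s_2)$ are attained, then $e(s_1+s_2)<e(s_1)+e(s_2)$.
\end{lemma}

\begin{proof}
Let $w_1$, $w_2$ be minimisers. We attach the same subscripts to the quantities in Lemmata \ref{crit} and \ref{multiplier}. Put $s=s_1+s_2$ and suppose that $e(s)=e(s_1)+e(s_2)$. By \eqref{subadd}, the point $(1,1)$ minimises $E(t_1w_1)+E(t_2w_2)$ on the ellipse $t_1^2s_1+t_2^2s_2=s$. Hence the two loads have a common value $\lambda\in(0,2)$.

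Let a superscript $z$ denote translation by $z\in\R^2$, and set
\begin{gather*}
u_z=w_1+w_2^z,\qquad\sigma(z)=S(u_z)-s=\langle\partial_xw_1,\partial_xw_2^z\rangle,\\
\mathcal D(z)=F_\lambda(u_z)-F_\lambda(w_1)-F_\lambda(w_2),\\
\nu(z)=\|N(w_1,w_2^z)\|_2+\|N(\phi_1,w_2^z)\|_2+\|N(w_1,\phi_2^z)\|_2.
\end{gather*}
The gradients of $w_j$ and $\phi_j$ are square integrable, so Lemma \ref{N}(i) and Fubini's theorem show that $\nu\in L^2(\R^2)$. Since $k_1\hat w_j\in L^2\cap L^\infty$, the function $\sigma$ lies in $L^2(\R^2)$ and vanishes at infinity.

\emph{The negative part of $\mathcal D$ is integrable.} Because $w_1$ and $w_2^z$ are critical points, \eqref{dF}, \eqref{phisum} and the symmetry of $T$ give
$$\dF(u_z)v=2\langle N(w_1,w_2^z),Kv+2N(u_z,v)\rangle-2\langle N(\phi_1,w_2^z)+N(w_1,\phi_2^z),\Delta v\rangle.$$
Thus $\|\dF(u_z)\|\leq C\nu(z)$. For large $|z|$ let $t=(1+\sigma/s)^{-1/2}$, so that $S(tu_z)=s$. Then
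$$F_\lambda(w_1)+F_\lambda(w_2)=e(s)-\lambda s\leq F_\lambda(tu_z)\leq F_\lambda(u_z)+C(|\sigma|\nu+\sigma^2).$$
As $\mathcal D$ is bounded, the claim follows.

\emph{A formula for $\mathcal D$.} For $(w,\psi)\in\YY^2$ and $U=(\hat w,\hat\psi)^{\mathrm T}$ define
$$\mathcal L(w,\psi)=\frac12\int\bar U\cdot MU\dd k-T(\psi,w,w).$$
Expanding the square shows that $F_\lambda(w)=\mathcal L(w,\psi)+\frac12\|\Delta\psi-\Delta\phi(w)\|_2^2$ for $w\in\XX$. The pairs $(w_1,\phi_1)$ and $(w_2^z,\phi_2^z)$ are critical points of the cubic polynomial $\mathcal L$. When $\mathcal L$ is expanded at their sum, each of the two cubic cross terms is therefore the negative of the quadratic cross term. Hence
$$\mathcal D(z)=2\|N(w_1,w_2^z)\|_2^2-I(z),\qquad I(z)=\int J(k)\mathrm e^{\mathrm ik\cdot z}\dd k,$$
where $J=\bar U_2\cdot MU_1=\bar G_2\cdot M^{-1}G_1$. By Lemma \ref{crit}, $J$ belongs to $L^1\cap L^\infty$ and is continuous away from the origin.

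\emph{The contradiction.} The positive part of the real function $I$ is integrable by the two previous steps. Moreover $|\int I(z)\mathrm e^{-t|z|^2}\dd z|\leq C\|J\|_\infty$ for all $t>0$, so monotone convergence shows that $I\in L^1$. Consequently $J(k)$ has a limit as $k\to0$.

We compute this limit in two ways from \eqref{G}. Along the axis $k_2=0$ it is zero. Along the parabola $k_1=\lambda^{-1/2}k_2^2$ we have
$$k_2^4M^{-1}\to\begin{pmatrix}\lambda^2&\lambda\\\lambda&0\end{pmatrix},\qquad J\to\frac{\lambda^2P_1P_2+\lambda(P_1s_2+P_2s_1)}{4\pi^2},$$
and this value is positive by Lemma \ref{multiplier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ground}]
The sequence $\{w_n\}$ is bounded by \eqref{coercive}. Identity \eqref{square} gives $\liminf T(w_n)\geq2s-e(s)>0$, so that $\partial_xw_n\not\to0$ in $L^4$. After translating and passing to a subsequence we have $w_n=w+v_n$, where $v_n\rightharpoonup0$ and $s_1=S(w)\in(0,s]$. By \eqref{split} and \eqref{subadd},
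$$e(s)=E(w)+\lim E(v_n)\geq e(s_1)+e(s-s_1)\geq e(s).$$
Hence $w$ attains $e(s_1)$, while $S(v_n)\to s-s_1$ and $E(v_n)\to e(s-s_1)$.

If $s_1<s$, the same argument applied to $\{v_n\}$ gives $s_2\in(0,s-s_1]$ such that $e(s_2)$ is attained and
$$e(s)=e(s_1)+e(s_2)+e(s-s_1-s_2).$$
This contradicts Lemma \ref{binding} and \eqref{subadd}. Therefore $s_1=s$, and $v_n\to0$ in $\XX$ by \eqref{coercive}. Lemmata \ref{multiplier} and \ref{crit} show that every minimiser is a localised solution with $\lambda\in(0,2)$.

As $s\to\infty$, subadditivity and continuity imply that $e(s)/s$ tends to its infimum, which is zero by Lemma \ref{Yoshimura}. Thus $\lambda\to0$ by Lemma \ref{multiplier}.

Finally let $s\to0$, let $w$ be a minimiser and put $d=\|Lw\|_2>0$. We have $\|w\|_\XX^2=O(s)$, and \eqref{square} gives $\|Lw+N(w)\|_2^2\leq2T(w)=O(s^{3/2})$. Hence $d=o(s^{1/2})$, and $\|N(w)\|_2=o(s)$ by Lemma \ref{N}(iii). Apply Theorem \ref{reduction} with $\eps=ds^{-1/2}$, for which $\|w\|_{(\eps)}^2=3s$. It gives $T(w)\leq(\sqrt{27}\kappa+o(1))ds$, and therefore
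$$e(s)-2s\geq\tfrac12d^2-(\sqrt{27}\kappa+o(1))ds.$$
Since $\frac{27}2\kappa^2=\frac{27}{1024}$, comparison with \eqref{upper} proves the expansion of $e$. It also shows that $d^2$ and $T(w)$ both equal $\frac{27}{512}s^2+o(s^2)$. The expansion of $\lambda$ now follows from
\[0=\dF(w)w=\langle Lw+N(w),Lw+2N(w)\rangle+2(2-\lambda)s-3T(w).\qedhere\]
\end{proof}

\begin{remark}
Theorem \ref{loads}(i) leaves open a null set of loads, which is bounded away from $2$ by Theorem \ref{onset}. We have not proved that the minimisers are unique up to translation, or that they have the symmetric, single-dimple shape seen in computations.
\end{remark}

\end{document}
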